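\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\bits}{\{0,1\}}

\title{A short proof for NLC-2 graph recognition and isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Limouzy, de Montgolfier and Rao showed that graphs of NLC-width at most two
can be recognised, and tested for isomorphism, in $O(n^2m)$ time. We give a
simpler proof of both results. It needs no split decomposition, bi-join
decomposition or bipartite trigraphs. Once the graph is reduced to its prime
parts, everything follows from the strong components of an auxiliary digraph
and one uncrossing lemma.
\end{abstract}

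\section{Introduction}

The NLC-width of a graph, due to Wanke~\cite{Wanke}, is the number of labels
needed to build it from single vertices by label-controlled joins and
relabellings. It is within a factor two of clique-width~\cite{CER}. Many hard
problems become tractable when a construction with few labels is given, so one
wants to find such constructions.

Computing the NLC-width is NP-hard~\cite{GW}. One label gives the cographs. For
two labels, Johansson~\cite{Joh} obtained recognition in $O(n^4\log n)$ time.
Limouzy, de Montgolfier and Rao~\cite{LMR} lowered this to $O(n^2m)$ and solved
isomorphism within the same bound. Isomorphism has since been shown to be
polynomial for bounded rank-width~\cite{GS}, and solvable in $O(n^3m)$ time for
clique-width at most three~\cite{DER}. Neither result gives the bound
of~\cite{LMR}.

We reprove the two results of~\cite{LMR}, as Theorems~\ref{th:rec}
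and~\ref{th:iso}. We keep the outline of that paper: reduce to prime graphs as
Johansson does, and spend $O(nm)$ time on each of $O(n)$ labelling problems.
Its two technical parts are replaced. In~\cite{LMR}, the cuts of a labelled
graph are found by a case analysis involving bipartite trigraphs and their
degree sequences. Here they are the closed sets of a digraph, whatever the join
operation. In~\cite{LMR}, the labellings come from three decomposition trees,
those of the splits, the co-splits and the bi-joins. Here we guess a
spanning-tree edge crossing the last join, and order the vertices by strong
components. An uncrossing lemma shows that one side of a suitable last join is
a prefix of this order, and all prefixes can be tested for the price of one.

Some other ideas are borrowed. Looking for a split across each edge of a
spanning tree, by a forcing rule, goes back to Cunningham~\cite{Cun}. The search
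in Lemma~\ref{lem:search} is the technique of~\cite{DGM} for partially
complemented digraphs. Lemma~\ref{lem:uncross} plays the part of the lemmas
of~\cite{LMR} saying that a good split or bi-join can be chosen strong. The only
results we use without proof are the modular decomposition
(Theorem~\ref{th:md}) and the linear-time computation of strong
components~\cite{Tar}. Section~\ref{sec:rec} treats recognition and
Section~\ref{sec:iso} isomorphism.

\section{Preliminaries}

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m\ge1$ edges (edgeless
inputs are trivial). Put $a(u,v)=1$ if $uv\in E$ and $a(u,v)=0$ otherwise. We
store both the adjacency lists and the matrix $a$. A \emph{labelling} is a map
$l:V\to\bits$. In a digraph, a vertex set is \emph{closed} if no arc leaves it.
Closed sets are unions of strong components, and are preserved by union and
intersection.

\paragraph{The class NLC-2.}
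An \emph{expression} builds a labelled graph from labelled single vertices by
two kinds of operations.
\begin{itemize}
\item For $S:\bits^2\to\bits$, the join $G_1\times_S G_2$ is the disjoint union
of $G_1$ and $G_2$, together with the edges $uv$ such that $u\in V(G_1)$,
$v\in V(G_2)$ and $S(l(u),l(v))=1$.
\item For $R:\bits\to\bits$, the relabelling $\rho_R$ replaces $l$ by $R\circ l$.
\end{itemize}
A graph is \emph{NLC-2} if some expression builds it, with any labelling. An
expression without relabellings is \emph{$\rho$-free}.

\paragraph{Modules and modular decomposition.}
A non-empty set $M\subseteq V$ is a \emph{module} if each vertex outside $M$ is
adjacent to all of $M$ or to none of it. A graph is \emph{prime} if $n\ge3$ and
its only modules are $V$ and the singletons. If $G$ is prime, then $G$ and
$\overline G$ are connected; in particular $m\ge n-1$.

\begin{theorem}[\cite{Gal,MS}]\label{th:md}
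Let $n\ge2$. Consider the components of $G$ if $G$ is disconnected, those of
$\overline G$ if $\overline G$ is disconnected, and the maximal modules other
than $V$ otherwise. These sets partition $V$ into modules. Contracting each of
them gives the \emph{characteristic graph}, which is respectively edgeless,
complete or prime. The tree obtained by partitioning recursively down to
singletons can be computed in $O(n+m)$ time.
\end{theorem}

This \emph{modular decomposition tree} has fewer than $2n$ nodes. So its
characteristic graphs have fewer than $2n$ vertices in total, and each is
isomorphic to an induced subgraph of $G$. The next lemma is Johansson's; we
include a proof.

\begin{lemma}[\cite{Joh}]\label{lem:joh}
(a) A graph is NLC-2 if and only if all its prime characteristic graphs are.

(b) A prime NLC-2 graph has a $\rho$-free expression.
\end{lemma}
\begin{proof}
(a) Deleting leaves from an expression shows that induced subgraphs of NLC-2
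graphs are NLC-2. Conversely, take an expression for the characteristic graph
of $G$; one label suffices if it is complete or edgeless. Replace each leaf,
standing for a module $M$ and labelled $i$, by an inductively obtained
expression for $G[M]$ followed by the constant relabelling to $i$.

(b) A relabelling is constant or bijective. If a constant one is applied to a
subexpression with vertex set $M$, then the vertices of $M$ share their label
from then on, so $M$ is a module. Hence either $M$ is a single vertex and the
relabelling can be absorbed in its leaf, or $M=V$ and it can be dropped. The
bijective relabellings can then be pushed down to the leaves by adjusting the
maps $S$.
\end{proof}

\section{Recognition of NLC-2 graphs}\label{sec:rec}

\subsection{$\rho$-free decomposition of a labelled graph}

\begin{definition}[Cuts and good sets]
Fix a labelling $l$. A partition $(X,Y)$ of $P\subseteq V$ into two non-empty
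sets is an \emph{$l$-cut of type $S$} if $a(u,v)=S(l(u),l(v))$ for all $u\in X$
and $v\in Y$. The set $P$ is \emph{$l$-good} if $|P|\le1$ or $P$ has an $l$-cut
whose two sides are $l$-good.
\end{definition}

Thus a non-empty set $P$ is $l$-good exactly when $G[P]$, labelled by $l$, has a
$\rho$-free expression.

\begin{lemma}\label{lem:good}
(a) Subsets of $l$-good sets are $l$-good. Hence, for any $l$-cut $(X,Y)$ of
$P$, the set $P$ is $l$-good if and only if $X$ and $Y$ are.

(b) If $P$ is $l$-good and $l=f\circ l'$ on $P$ for some $f:\bits\to\bits$,
then $P$ is $l'$-good.
\end{lemma}
\begin{proof}
Both parts follow by induction on $|P|$. For (a), an $l$-cut of $P$ restricts to
an $l$-cut of any subset meeting both sides. For (b), an $l$-cut of $P$ is also
an $l'$-cut.
\end{proof}

\begin{definition}[Forcing digraph]
For labellings $p,q$ and a map $S:\bits^2\to\bits$, the digraph $D(S,p,q)$ has
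vertex set $V$, and an arc $u\to v$ whenever $u\ne v$ and
$a(u,v)\ne S(p(u),q(v))$.
\end{definition}

So $X$ is closed if and only if $a(u,v)=S(p(u),q(v))$ for all $u\in X$ and
$v\notin X$.

\begin{lemma}\label{lem:search}
Given $P$, $l$ and $S$, one can find an $l$-cut of $P$ of type $S$, or decide
that there is none, in $O(n+m)$ time.
\end{lemma}
\begin{proof}
We want a non-empty proper closed set of $D(S,l,l)[P]$. Pick $r\in P$. The
vertices reachable from $r$ form a closed set, and so do the vertices that
cannot reach $r$. If neither set is suitable, the digraph is strongly connected
and there is no cut.

To search from $r$, keep the unvisited vertices of $P$ in two lists, one for
each label $j$. When processing $u$, find its out-neighbours in list $j$ as
follows. If $S(l(u),j)=0$, scan the neighbours of $u$ in $G$. If
$S(l(u),j)=1$, scan list $j$; each vertex scanned either leaves the list for
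good or is a neighbour of $u$ in $G$. The total time is $O(n+m)$. The backward
search is the same with the arguments of $S$ exchanged.
\end{proof}

\begin{lemma}\label{lem:prefix}
Given $l$ and an ordering $v_1,\dots,v_n$ of $V$, the longest $l$-good prefix
can be found in $O(n(n+m))$ time. If it is $V$, a $\rho$-free expression is
found too.
\end{lemma}
\begin{proof}
Let $b(P)$ be the least $i$ such that $P\cap\{v_1,\dots,v_i\}$ is not $l$-good,
or $\infty$ if there is no such $i$. We need $b(V)$. By
Lemma~\ref{lem:good}(a),
\[
b(P)=\begin{cases}
\infty & \text{if } |P|=1,\\
\min(b(X),b(Y)) & \text{if $(X,Y)$ is an $l$-cut of $P$},\\
\min(j,\,b(P\setminus\{v_j\})) & \text{if $|P|\ge2$, $P$ has no $l$-cut, and $v_j$ is last in $P$.}
\end{cases}
\]
The recursion performs $n-1$ cuts and deletions in all. Each costs $O(n+m)$, by
Lemma~\ref{lem:search} applied to the sixteen maps $S$. If $b(V)=\infty$,
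nothing was deleted, and the recursion tree is a $\rho$-free expression.
\end{proof}

\subsection{Finding the last join of a prime graph}

Throughout this subsection $G$ is prime, and $*$ is one of the operations
$\wedge,\vee,\oplus$ on $\bits$. Its identity element is denoted by $e$; it is
$1$ for $\wedge$ and $0$ for the other two. A label $z$ is \emph{absorbing} if
$0*z=1*z$. So $0$ is absorbing for $\wedge$, $1$ is absorbing for $\vee$, and
$\oplus$ has no absorbing label.

\begin{definition}[Top cut]
A \emph{top cut} is a triple $(*,A,l)$ such that $(A,V\setminus A)$ is an
$l$-cut of type $*$ with $l$-good sides. Its \emph{weight} is the pair
(number of vertices whose label is absorbing for $*$, $|A|$). A top cut is
\emph{optimal} if its weight is lexicographically least among all top cuts of
$G$.
\end{definition}

The three operations correspond to the splits, co-splits and bi-joins
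of~\cite{LMR}. By Lemma~\ref{lem:good}(b), if $(\oplus,A,l)$ is a top cut, then
so is its \emph{twin} $(\oplus,A,1-l)$, which has the same weight.

\begin{lemma}\label{lem:top}
$G$ is NLC-2 if and only if it has a top cut.
\end{lemma}
\begin{proof}
A top cut makes $V$ $l$-good. Conversely, Lemma~\ref{lem:joh}(b) gives a
labelling $l$ and an $l$-cut $(A,B)$ of $V$, of some type $S$, with $l$-good
sides. By Lemma~\ref{lem:good}(b) we may replace $l$ by $1-l$ on either side,
which negates one argument of $S$. If $S$ depends on both arguments, such
negations turn it into $\wedge$, $\vee$ or $\oplus$. It is not constant, since
$G$ and $\overline G$ are connected. In the remaining case we may assume
$S(i,j)=j$, exchanging the sides if necessary. Then $A$ is a module, hence a
single vertex. Label this vertex $1$ and take $*=\wedge$.
\end{proof}

\begin{definition}[Candidates]
Fix $*$ and two distinct vertices $x,y$ with $a(x,y)=e$. Put
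\[
p(v)=a(v,y),\qquad q(v)=a(x,v),\qquad D=D(*,p,q).
\]
A \emph{candidate} for $(*,x,y)$ is a closed set $X$ of $D$ with $x\in X$ and
$y\notin X$. We write $l_X$ for the labelling equal to $p$ on $X$ and to $q$
outside $X$.
\end{definition}

Since $p(x)=q(y)=e$, no arc of $D$ leaves $x$ and no arc enters $y$. For a
candidate $X$, the definitions give
\begin{equation}\label{eq:top}
(*,X,l_X)\text{ is a top cut}\iff
X\text{ is $p$-good and }V\setminus X\text{ is $q$-good.}
\end{equation}

\begin{lemma}\label{lem:anchor}
Let $(*,A,l)$ be a top cut, and let $x\in A$ and $y\notin A$ satisfy
$a(x,y)=e$. Then $A$ is a candidate for $(*,x,y)$, and $(*,A,l_A)$ is the given
top cut or its twin.
\end{lemma}
\begin{proof}
We have $l(x)*l(y)=e$. Hence $l(x)=l(y)=e$, after passing to the twin if
necessary when $*=\oplus$. Now $p(u)=l(u)*e=l(u)$ for $u\in A$, and
$q(v)=e*l(v)=l(v)$ for $v\notin A$. So $l=l_A$, and $A$ is closed.
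\end{proof}

\begin{lemma}[Uncrossing]\label{lem:uncross}
Let $A$ and $X$ be candidates for $(*,x,y)$. If $(*,A,l_A)$ is an optimal top
cut, then $A\subseteq X$ or $X\subseteq A$.
\end{lemma}
\begin{proof}
Suppose that $U=A\setminus X$ and $W=X\setminus A$ are both non-empty. Note that
$A\cap X$ and $A\cup X$ are candidates. As $A$ and $X$ are closed,
\begin{equation}\label{eq:cross}
p(u)*q(w)=a(u,w)=p(w)*q(u)\qquad\text{for all }u\in U,\ w\in W.
\end{equation}

\emph{Case 1: $q(w)$ is not absorbing for some $w\in W$.} The map
$t\mapsto t*q(w)$ is then a bijection, so \eqref{eq:cross} shows that
$p=f\circ q$ on $U$ for some $f$. The set $U\subseteq A$ is $p$-good, hence
$q$-good by Lemma~\ref{lem:good}(b). For $u\in U$ and $v\notin A$ we have
$a(u,v)=f(q(u))*q(v)$. So $(U,V\setminus A)$ is a $q$-cut with $q$-good sides,
and $V\setminus(A\cap X)$ is $q$-good. Since $A\cap X$ is $p$-good, it gives a
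top cut by~\eqref{eq:top}.

Labels have changed only on $U$, from $p$ to $q$. If $q(u)$ is an absorbing
label $z$, then \eqref{eq:cross} gives $p(u)*q(w)=z=z*q(w)$, so $p(u)=z$ too.
Thus no absorbing label was created, while $|A\cap X|<|A|$. This contradicts
optimality.

\emph{Case 2: $q$ equals the absorbing label $z$ on all of $W$.} The set
$W\subseteq V\setminus A$ is $q$-good and $q$ is constant on it, so it is
$p$-good by Lemma~\ref{lem:good}(b). As $A$ is closed, $a(u,w)=z$ for all
$u\in A$ and $w\in W$. So $(A,W)$ is a $p$-cut with $p$-good sides, and
$A\cup X$ is $p$-good. Since $V\setminus(A\cup X)$ is $q$-good, $A\cup X$ gives
a top cut by~\eqref{eq:top}.

Labels have changed only on $W$, from $z$ to $p$, so optimality forces $p=z$ on
$W$. As $X$ is closed, it follows that $a(w,v)=z$ for all $w\in W$ and
$v\notin X$. But $V\setminus W=A\cup(V\setminus X)$. Hence $a$ is constant
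between $W$ and $V\setminus W$, and $G$ or $\overline G$ is disconnected, a
contradiction.
\end{proof}

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A prime graph $G$}
\KwOut{All optimal top cuts of $G$ (none if $G$ is not NLC-2)}
$\mathcal R\gets\emptyset$\;
\ForEach{$*\in\{\wedge,\vee,\oplus\}$}{
  $T\gets$ a spanning tree of $G$ if $e=1$, or of $\overline G$ if $e=0$\;
  \ForEach{ordered pair $(x,y)$ with $xy\in E(T)$}{
    List the strong components of $D$ as $C_1=\{x\},C_2,\dots,C_k=\{y\}$, with no
    arc from $C_i$ to $C_j$ for $i<j$, and put $X_i=C_1\cup\dots\cup C_i$\;
    Order $V$ component by component, and find the longest $p$-good prefix and
    the longest $q$-good suffix (Lemma~\ref{lem:prefix})\;
    Among the triples $(*,X_i,l_{X_i})$ with $1\le i<k$ that are top cuts, add
    the lightest, if any, to $\mathcal R$\;
  }
}
\Return the members of $\mathcal R$ of least weight, and their twins\;
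\caption{Optimal top cuts of a prime graph}\label{alg:top}
\end{algorithm}

\begin{theorem}\label{th:prime}
A prime graph has $O(n)$ optimal top cuts, and Algorithm~\ref{alg:top} lists
them in $O(n^2m)$ time.
\end{theorem}
\begin{proof}
\textbf{Correctness.} The required order of the components exists because $x$
is a sink and $y$ is a source of $D$. The sets $X_1,\dots,X_{k-1}$ are
candidates. By \eqref{eq:top} and Lemma~\ref{lem:good}(a), $X_i$ gives a top cut
exactly when it lies in the computed prefix and its complement lies in the
computed suffix.

Let $(*,A,l)$ be optimal. Some edge $xy$ of $T$ has $x\in A$ and $y\notin A$.
By Lemma~\ref{lem:anchor}, $A$ is a candidate for $(*,x,y)$, and up to twins
$l=l_A$. Let $i$ be largest with $X_i\subseteq A$, so that $1\le i<k$. Then
$A\subsetneq X_{i+1}$, by Lemma~\ref{lem:uncross} or because $X_{i+1}=V$. As $A$
is a union of strong components, $A=X_i$. The sets $X_j$ have different sizes,
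so $(*,A,l_A)$ is the unique lightest top cut of this iteration, and it enters
$\mathcal R$. Thus $\mathcal R$ consists of top cuts and contains every optimal
one, up to twins.

\textbf{Complexity.} There are $6(n-1)$ iterations, each adding at most one
triple. In each, building $D$ explicitly, finding its strong components and
computing the weights takes $O(n^2)$ time. The two uses of
Lemma~\ref{lem:prefix} take $O(n(n+m))$ time. Both bounds are $O(nm)$, since
$m\ge n-1$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{th:rec}
In $O(n^2m)$ time one can decide whether a graph is NLC-2 and, if it is, build
an expression for it.
\end{theorem}
\begin{proof}
Compute the modular decomposition, and run Algorithm~\ref{alg:top} on each prime
characteristic graph. By Lemmas~\ref{lem:joh}(a) and~\ref{lem:top}, $G$ is NLC-2
exactly when every run returns a top cut. In that case
Lemma~\ref{lem:prefix} turns one labelling from each run into an expression,
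and these expressions are combined as in the proof of Lemma~\ref{lem:joh}(a).
The characteristic graphs have at most $m$ edges each, and their orders $n_i$
sum to less than $2n$. So the time is $O(\sum_i n_i^2m)=O(n^2m)$.
\end{proof}

\section{Isomorphism of NLC-2 graphs}\label{sec:iso}

We now let each vertex carry an integer \emph{colour}, which isomorphisms must
preserve. Colours play no part in cuts or weights.

\subsection{Isomorphism of $\rho$-free labelled graphs}

We encode each non-empty $l$-good set $P$ by a word $w_l(P)$. The letters are
two brackets, the sixteen maps $S$ and the pairs (label, colour), in some fixed
total order.

If $P=\{v\}$, then $w_l(P)$ is the letter giving the label and colour of $v$.
Otherwise, as in~\cite{LMR}, let $S$ be the first map for which $P$ has an
$l$-cut of type $S$. The digraph $D(S,l,l)[P]$ has $k\ge2$ strong components,
all of them $l$-good. Call an order $C_1,\dots,C_k$ of these components
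\emph{admissible} if there is no arc from $C_i$ to $C_j$ for $i<j$. Put
\[
w_l(P)=[\,S\ w_l(C_1)\ \cdots\ w_l(C_k)\,],
\]
using an admissible order whose sequence of words is lexicographically least.
(This is akin to the normal form of~\cite{AK} for partially commuting letters.)
The recursion tree has $|P|$ leaves and no node with just one child, so
$w_l(P)$ has length $O(|P|)$.

\begin{lemma}\label{lem:word}
Two good sets have the same word if and only if they induce isomorphic labelled
coloured graphs. If $V$ is $l$-good, then $w_l(V)$ can be computed in
$O(n(n+m))$ time.
\end{lemma}
\begin{proof}
The definition of the word is invariant under isomorphism. Conversely, the word
determines the graph by induction, because $a(u,v)=S(l(u),l(v))$ for $u\in C_i$,
$v\in C_j$ and $i<j$.

To find the components, apply Lemma~\ref{lem:search} repeatedly with the same
$S$, until no piece has a cut of type $S$. Such cuts never divide a strong
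component, so the final pieces are the components. Including the search for
$S$, this takes $O(k)$ calls, hence $O(n)$ calls over the whole recursion.

Compute the words of the components recursively, and then order the components
greedily. At each step, among the remaining components with no arc to another
remaining one, remove one with the least word. Ties are harmless. Indeed, let
$Q$ be the union of the remaining components, and suppose that $C$ and $C'$
tie. They are isomorphic, and both are joined to the rest of $Q$ according to
$S$. So an isomorphism $C\to C'$, extended by the identity, is an isomorphism
from $Q\setminus C'$ to $Q\setminus C$. The two choices therefore allow the same
continuations.

Finding the arcs between $C_i$ and $C_j$ and comparing their words costs
$O(|C_i||C_j|)$. The greedy ordering and the concatenation then cost
$O(k^2+|P|)$. Each pair of vertices is separated at only one node of the
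recursion, so these costs sum to $O(n^2)$.
\end{proof}

\subsection{Isomorphism of prime NLC-2 graphs}

The \emph{code} of a coloured prime NLC-2 graph is the least of the words
$w_l(V)$, where $(*,A,l)$ ranges over its optimal top cuts.

\begin{theorem}\label{th:code}
Two coloured prime NLC-2 graphs are isomorphic if and only if their codes are
equal. The code has length $O(n)$ and can be computed in $O(n^2m)$ time.
\end{theorem}
\begin{proof}
An isomorphism maps the optimal top cuts of one graph onto those of the other,
so the codes agree. Equal codes give an isomorphism by Lemma~\ref{lem:word}.
Theorem~\ref{th:prime} supplies the $O(n)$ labellings, and each word takes
$O(nm)$ time.
\end{proof}

\subsection{The general case}

It remains to name the nodes of the modular decomposition trees from the bottom
up. This is the classical method for tree isomorphism~\cite{AHU}, also used
in~\cite{LMR}. We may assume that the two inputs have the same $n$ and $m$.

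\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Two graphs $G$ and $H$}
\KwOut{Whether $G\cong H$, or a report that one of them is not NLC-2}
\ForEach{node $M$ of the two modular decomposition trees, by increasing $|M|$}{
  \uIf{$|M|=1$}{$\sigma(M)\gets$ the empty word\;}
  \uElseIf{the characteristic graph of $M$ is edgeless or complete}{
    $\sigma(M)\gets$ which of the two it is, and the sorted list of the names of
    the children of $M$\;}
  \Else{
    Colour the characteristic graph by the names of the children of $M$\;
    $\sigma(M)\gets$ its code; if it has no top cut, stop and report
    ``not NLC-2''\;}
  Give $M$ the name of an earlier node with the same $\sigma$, or else a new
  integer\;
}
\Return whether $V(G)$ and $V(H)$ have the same name\;
\caption{Isomorphism test}\label{alg:iso}
\end{algorithm}

\begin{theorem}\label{th:iso}
Algorithm~\ref{alg:iso} decides isomorphism of NLC-2 graphs in $O(n^2m)$ time.
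It is robust: on arbitrary inputs, within the same time, it either answers
correctly or correctly reports that an input is not NLC-2.
\end{theorem}
\begin{proof}
A report is correct by Lemmas~\ref{lem:joh}(a) and~\ref{lem:top}. Suppose that
there is none. The partition in Theorem~\ref{th:md} is invariant under
isomorphism. So two graphs with at least two vertices are isomorphic exactly
when some isomorphism of their characteristic graphs matches modules that induce
isomorphic subgraphs. By Theorem~\ref{th:code} and induction on size, two nodes
therefore get the same name exactly when they induce isomorphic graphs.

The codes cost $O(\sum_i n_i^2m)=O(n^2m)$, as in Theorem~\ref{th:rec}. The words
$\sigma(M)$ have total length $O(n)$, so sorting the lists and comparing each
word with all earlier ones takes $O(n^2)$ time.
\end{proof}

\end{document}
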